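\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\crossings}{cr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Supermultiplicativity of Pfaffians]{Supermultiplicativity and Monotonicity of Pfaffians\\ for Log-Convex and Convex Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A15; Secondary 05A20, 15A45, 26A51, 70F10}
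\keywords{Pfaffian inequalities, convex kernels, log-convex kernels, matching bounds, Kalmanson conditions, central configurations}

\begin{document}

\begin{abstract}
For $x_1<\ldots<x_n$, let $A$ be the skew-symmetric matrix with entries $f(x_j-x_i)$ for $i<j$.
We prove that if $f$ is positive, nonincreasing, and log-convex, then $\pf(A(S\cup T))\geq\pf(A(S))\pf(A(T))$ for any two disjoint index sets of even size.
In particular, the Pfaffian dominates the product over every perfect matching, as conjectured by Johnson, and no other positive functions have this property.
The principal Pfaffians also satisfy the FKG lattice inequality.
These results come from a monotonicity theorem for ratios of Pfaffians that requires convexity in place of log-convexity.
That theorem sharpens Johnson's rainbow bound to a two-sided estimate under his original hypotheses, and gives new bounds for the doubly bordered Pfaffian of Albouy and Moeckel.
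\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Nearly half of the terms in the matching expansion of a Pfaffian carry a minus sign, so a positive Pfaffian can still be far smaller than its largest term.
This paper shows that such cancellation does not occur for log-convex kernels, and derives this from general inequalities between principal Pfaffians.

Given $f:(0,\infty)\to(0,\infty)$ and real numbers $x_1<\ldots<x_n$, let $A_f(x)$ be the skew-symmetric matrix with
\[(A_f(x))_{i,j}=f(x_j-x_i)\qquad(i<j).\]
Johnson \cite[Theorem~1.1]{Joh26} proved the \emph{rainbow bound}
\begin{equation}\label{eq:rainbow}
\pf(A_f(x))\geq\prod_{k=1}^{n/2}f(x_{n+1-k}-x_k)
\end{equation}
for even $n$ and nonincreasing convex $f$.
He conjectured that when $f$ is log-convex, the nested matching on the right can be replaced by any perfect matching \cite[Conjecture~7.1]{Joh26}.
We prove a stronger statement, in which the pairs of a matching are replaced by arbitrary blocks.
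Call $S\subseteq[n]$ \emph{even} if $|S|$ is even, and write $A(S)$ for the corresponding principal submatrix.
The empty Pfaffian is $1$.

\begin{theorem}[Supermultiplicativity]
\label{thm:super}
Let $f$ be positive, nonincreasing, and log-convex, and let $A=A_f(x)$.
For all disjoint even sets $S,T\subseteq[n]$,
\[\pf(A(S\cup T))\geq\pf(A(S))\,\pf(A(T)).\]
In particular, if $n$ is even, then every perfect matching $M$ of $[n]$ satisfies
\begin{equation}\label{eq:matching}
\pf(A_f(x))\geq\prod_{\substack{\{i,j\}\in M\\ i<j}}f(x_j-x_i).
\end{equation}
\end{theorem}

The sets $S$ and $T$ may interlace in any way.
The hypotheses cannot be weakened: a positive function satisfying \eqref{eq:matching} for $n=4$ is nonincreasing and log-convex (Proposition~\ref{prop:necessity}).

Behind Theorem~\ref{thm:super} is a lattice structure on even sets.
Let the \emph{gap} $g\in[n-1]$ be the space between $g$ and $g+1$.
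For $S=\{s_1<\ldots<s_{2k}\}$, the gaps lying inside $[s_1,s_2],\ldots,[s_{2k-1},s_{2k}]$ form the set
\[E(S)=\{g\in[n-1] : |S\cap[1,g]|\text{ is odd}\}.\]
The map $E$ is a bijection from even subsets of $[n]$ to subsets of $[n-1]$.
Write $S\preceq T$ if $E(S)\subseteq E(T)$, and let $S\vee T$ and $S\wedge T$ correspond to $E(S)\cup E(T)$ and $E(S)\cap E(T)$.

\begin{theorem}[Lattice Inequality]
\label{thm:lattice}
Let $A$ be as in Theorem~\ref{thm:super}.
Let $S,T\subseteq[n]$ be even, and suppose that each common element, if there is any, has ranks of the same parity in $S$ and in $T$. Then
\[\pf(A(S\vee T))\,\pf(A(S\wedge T))\geq\pf(A(S))\,\pf(A(T)).\]
\end{theorem}

For $f\in C^2$ and even $n$, the infinitesimal form of this inequality is
\[(-1)^{i+j}\frac{\partial^2}{\partial x_i\,\partial x_j}\log\pf(A_f(x))\geq0\qquad(i\neq j).\]
Both theorems are deduced from a third, which holds for all the kernels covered by \eqref{eq:rainbow}.

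\begin{theorem}[Endpoint Monotonicity]
\label{thm:monotone}
Let $A$ be a skew-symmetric $n\times n$ matrix with nonnegative interval coefficients (see Section~\ref{sec:interval}) and $A_{1,n}>0$.
For example, let $A=A_f(x)$ with $f$ positive, nonincreasing, and convex.
If $S,T\subseteq[2,n-1]$ are even and $S\preceq T$, then
\[\frac{\pf(A(S\cup\{1,n\}))}{\pf(A(S))}\leq\frac{\pf(A(T\cup\{1,n\}))}{\pf(A(T))}.\]
\end{theorem}

The case $S=\emptyset$ is the endpoint inequality \cite[Proposition~4.2]{Joh26}, whose iteration gives \eqref{eq:rainbow}.
Other choices give an upper bound, as well as a lower bound that is strictly better than \eqref{eq:rainbow} whenever $n\geq4$ and $f$ is strictly decreasing (Corollary~\ref{cor:rainbow}).

For $f(r)=r^{-2}$, these Pfaffians go back to Moulton's work on collinear central configurations \cite{Mou10}.
Albouy and Moeckel \cite{AM00} conjectured that they and two bordered variants never vanish, and verified this for $n\leq6$.
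Ferrario \cite{Fer26} proved positivity for decreasing log-convex kernels and even $n\leq14$ with computer assistance, and proved \eqref{eq:matching} for $n=4$.
Johnson \cite{Joh26} settled the Albouy--Moeckel conjecture by expanding the Pfaffian in interval coefficients.
He also showed that \eqref{eq:rainbow} is the only bound by a single matching product that holds for all nonincreasing convex kernels.
We use his positivity theorem, together with a normalization due to Ferrario.

Our inequalities have counterparts in statistical mechanics.
Boundary spin correlations of planar Ising models are Pfaffians \cite{GBK78}, and for those matrices supermultiplicativity is the second Griffiths inequality \cite{Gri67,KS68}.
Theorem~\ref{thm:lattice} has the form of the lattice condition of Fortuin, Kasteleyn, and Ginibre \cite{FKG71}.
However, Ising correlation matrices obey total positivity constraints of every order \cite{Lis17,GP20}, which log-convex kernels can violate (Example~\ref{ex:ising}).

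The main new step is a sign rule for certain nonprincipal minors, proved in Section~\ref{sec:minors}.
These minors govern the derivatives of the ratio in Theorem~\ref{thm:monotone}.
For log-convex kernels, a diagonal rescaling reveals a cyclic symmetry, so any two neighboring indices can play the role of $1$ and $n$.
This yields Theorems~\ref{thm:super} and~\ref{thm:lattice}.

\section{Interval Kernels}
\label{sec:interval}

This section collects what we need from \cite{Joh26}, in a form that permits repeated indices.
For a skew-symmetric matrix $A$ of even order,
\begin{equation}\label{eq:expansion}
\pf(A)=\sum_M(-1)^{\crossings(M)}\wt(M),\qquad \wt(M)=\prod_{\substack{\{i,j\}\in M\\ i<j}}A_{i,j},
\end{equation}
where $M$ runs over perfect matchings and $\crossings(M)$ counts pairs of crossing edges.

Let $\chi_J$ be the indicator function of a nonempty interval $J\subseteq[n]$.
An \emph{interval kernel} is a symmetric matrix of the form
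\[K_{i,j}=\sum_J a_J\,\chi_J(i)\chi_J(j)\qquad(i,j\in[n]),\]
with all $a_J\geq0$.
Let $\cC_n$ be the convex cone of skew-symmetric matrices that agree above the diagonal with an interval kernel.
By telescoping, every skew-symmetric $A$ has a unique expansion $A_{i,j}=\sum_{J\supseteq[i,j]}a_J$ for $i<j$.
Its \emph{interval coefficients} are
\begin{equation}\label{eq:coefficients}
a_{[p,q]}=A_{p,q}-A_{p-1,q}-A_{p,q+1}+A_{p-1,q+1}\qquad(p<q),
\end{equation}
where entries with an index outside $[n]$ are zero.
Thus $\cC_n$ consists of the matrices with nonnegative interval coefficients, and it is the closure of its interior in the space of skew-symmetric matrices.
By \eqref{eq:coefficients}, it contains $A_f(x)$ when $f$ is positive, nonincreasing, and convex \cite[Lemma~3.4]{Joh26}.

Suppose that $n$ is even and rows $g$ and $g+1$ of a skew-symmetric matrix $A$ agree outside columns $g,g+1$.
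Subtracting one row and column from the other gives the \emph{twin rows identity} \cite[Lemma~3.1]{Joh26},
\begin{equation}\label{eq:twin}
\pf(A)=A_{g,g+1}\pf\bigl(A([n]\setminus\{g,g+1\})\bigr).
\end{equation}
The lower bound in the next lemma is Johnson's \cite[Theorem~3.2]{Joh26}.
We recall his argument, since it also gives an upper bound.

\begin{lemma}[Basic Bounds]
\label{lem:basic}
Let $n\geq2$ be even and $A\in\cC_n$.
Let $N(A)$ be the sum of $\wt(M)$ over noncrossing perfect matchings. Then
\[A_{1,n}^{n/2}\leq\pf(A)\leq N(A).\]
\end{lemma}

\begin{proof}
We show by induction, starting from $n=0$, that $\pf(A)$ and $N(A)-\pf(A)$ have nonnegative coefficients as polynomials in the $a_J$.
Fix a monomial of degree $n/2$ and set all variables not occurring in it to zero.
At most $n/2$ intervals remain.
If $1$ or $n$ lies in none of them, both polynomials vanish.
Otherwise one interval starts at $1$ and one ends at $n$, so at most $n-2$ of the $n-1$ gaps separate a remaining interval from its complement.
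Hence some $g$ and $g+1$ lie in the same remaining intervals.

Let $A'=A([n]\setminus\{g,g+1\})$, whose interval coefficients are sums of remaining variables.
Then $\pf(A)=A_{g,g+1}\pf(A')$ by \eqref{eq:twin}.
Also, $N(A)-A_{g,g+1}N(A')$ is the sum of $\wt(M)$ over noncrossing matchings avoiding $\{g,g+1\}$, so its coefficients are nonnegative.
This completes the induction.
Finally, $a_{[1,n]}=A_{1,n}$, and the coefficient of $a_{[1,n]}^{n/2}$ in $\pf(A)$ is $1$ by \eqref{eq:twin}.
\end{proof}

For a symmetric matrix $K$ and a weakly increasing word $w=(w_1,\ldots,w_k)$ with letters in $[n]$, let $K[w]$ be the skew-symmetric matrix with entries $K_{w_b,w_c}$ for $b<c$.
Sets are regarded as increasing words.
If $K$ is an interval kernel, then $K[w]\in\cC_k$, since the positions whose letters lie in a given interval are consecutive.
In particular, principal submatrices inherit nonnegative interval coefficients.
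If moreover $K_{1,n}>0$, then all entries of $K$ are positive, and Lemma~\ref{lem:basic} gives $\pf(K[w])>0$ for every word of even length.

The following is a reformulation of \cite[Lemma~4.1]{Joh26}.

\begin{lemma}[Monotone Borders]
\label{lem:border}
Let $n\geq2$ be even and $A\in\cC_n$.
Form a skew-symmetric matrix $B$ either by replacing $A_{1,2},\ldots,A_{1,n}$ with a nonnegative nonincreasing sequence, or by replacing $A_{1,n},\ldots,A_{n-1,n}$ with a nonnegative nondecreasing sequence.
Then $\pf(B)\geq0$.
\end{lemma}

\begin{proof}
In the first case, linearity lets us assume that the new sequence is the indicator of $[2,q]$.
Let $B(t)\in\cC_n$ be obtained from $0\oplus A([2,n])$ by adding $t>0$ to the coefficient of $[1,q]$.
Then $\pf(B)=\lim_{t\to0^+}\pf(B(t))/t\geq0$.
The second case is the same, with $A([1,n-1])\oplus0$ and an interval $[p,n]$.
\end{proof}

\section{Positivity of Peaked Minors}
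\label{sec:minors}

When one point of a configuration moves to the right, its row changes by a nonnegative vector that decreases away from the diagonal on both sides.
We determine the sign of the minors in which such a vector appears as a row.

Call $v\in\bbR^n$ \emph{peaked at $i$} if
\[0\leq v_1\leq\ldots\leq v_{i-1}\qquad\text{and}\qquad v_{i+1}\geq\ldots\geq v_n\geq0.\]
There is no condition on $v_i$.
Let $A$ be skew-symmetric of order $n\geq2$, even or odd, with rows $A_1,\ldots,A_n$.
For $u,v\in\bbR^n$, let $\langle u,v\rangle_A$ be the determinant with rows $u,v,A_2,\ldots,A_{n-1}$.
With $e_1,\ldots,e_n$ the standard basis, put
\[\Delta_i(A;v)=(-1)^{i-1}\langle e_i,v\rangle_A.\]
This is the determinant with rows $v,A_2,\ldots,A_{n-1}$ and with column $i$ deleted.

We use two classical identities.
The alternating form $\langle\cdot,\cdot\rangle_A$ either vanishes or descends to a two-dimensional quotient, so it satisfies the Pl\"ucker relation
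\begin{equation}\label{eq:plucker}
\langle b,c\rangle\langle u,v\rangle=\langle b,u\rangle\langle c,v\rangle-\langle b,v\rangle\langle c,u\rangle.
\end{equation}
By Cayley's identity (see \cite{Knu96}), the minor of a skew-symmetric matrix $B$ on rows $[1,n-1]$ and columns $[2,n]$ equals
\begin{equation}\label{eq:cayley}
\begin{cases}
\pf(B)\,\pf(B([2,n-1])), & n\text{ even},\\
\pf(B([1,n-1]))\,\pf(B([2,n])), & n\text{ odd}.
\end{cases}
\end{equation}

\begin{theorem}[Peaked Minors]
\label{thm:peaked}
Let $n\geq2$ and $A\in\cC_n$.
If $v$ is peaked at $i$, then $\Delta_i(A;v)\geq0$.
\end{theorem}

\begin{proof}
First let $i=1$, and let $B$ be the skew-symmetric matrix obtained from $A$ by setting $B_{1,j}=v_j$ for $j>1$.
Then $\Delta_1(A;v)$ is the minor \eqref{eq:cayley}, and both factors are nonnegative by Lemmas~\ref{lem:basic} and~\ref{lem:border}.
For $i=n$, set instead $B_{j,n}=v_j$ for $j<n$.
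Moving $v$ to the bottom and negating it shows that $\Delta_n(A;v)$ is $(-1)^{n-1}$ times the minor of $B$ on rows $[2,n]$ and columns $[1,n-1]$.
By skew-symmetry this is again \eqref{eq:cayley}, which is nonnegative for the same reason.
These two cases include $n=2$.

Now let $1<i<n$, and assume the theorem in order $n-1$.
Put $A'=A([n]\setminus\{i\})\in\cC_{n-1}$, and write $u'$ for a vector $u\in\bbR^n$ with its $i$th coordinate deleted.
The former indices $i-1$ and $i+1$ now occupy positions $i-1$ and $i$.
Define
\begin{align*}
\lambda(u)&=\Delta_{i-1}(A';u')=(-1)^{i}\langle (e_{i-1})',u'\rangle_{A'},\\
\rho(u)&=\Delta_{i}(A';u')=(-1)^{i-1}\langle (e_{i+1})',u'\rangle_{A'}.
\end{align*}
Moving the row $A_i$ past $A_2,\ldots,A_{i-1}$ gives $\Delta_i(A;v)=(-1)^i\langle v',(A_i)'\rangle_{A'}$.
Hence \eqref{eq:plucker} reads
\begin{equation}\label{eq:recursion}
\lambda(e_{i+1})\,\Delta_i(A;v)=\lambda(v)\,\rho(-A_i)+\lambda(A_i)\,\rho(v).
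\end{equation}

We claim that the four factors on the right are nonnegative.
The vector $v'$ is peaked both at $i-1$ and at $i$, so $\lambda(v)\geq0$ and $\rho(v)\geq0$ by induction.
For the other two factors, observe that consecutive rows satisfy
\begin{equation}\label{eq:difference}
(A_{g+1}-A_g)_j=
\begin{cases}
\sum_{p\leq j}a_{[p,g]}, & j<g,\\[2pt]
\sum_{q\geq j}a_{[g+1,q]}, & j>g+1.
\end{cases}
\end{equation}
\begin{itemize}
\item If $i>2$, then $(A_{i-1})'$ is already a row of the determinant defining $\lambda$, so $\lambda(A_i)=\lambda(A_i-A_{i-1})$.
By \eqref{eq:difference}, $(A_i-A_{i-1})'$ is peaked at $i-1$.
If $i=2$, then $(A_2)'$ itself is peaked at $1$, since $A_{2,3}\geq\ldots\geq A_{2,n}\geq0$.
In both cases $\lambda(A_i)\geq0$ by induction.
\item If $i<n-1$, then likewise $\rho(-A_i)=\rho(A_{i+1}-A_i)$, and $(A_{i+1}-A_i)'$ is peaked at $i$.
If $i=n-1$, then $(-A_i)'$ itself is peaked at $i$, since $0\leq A_{1,n-1}\leq\ldots\leq A_{n-2,n-1}$.
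In both cases $\rho(-A_i)\geq0$ by induction.
\end{itemize}

It remains to divide by $\lambda(e_{i+1})$.
This number is nonnegative, because $(e_{i+1})'$ is peaked at $i-1$.
As a polynomial in the entries of $A'$, it is not identically zero.
Indeed, take $A'_{j,j+1}=1$ for all $j$, with zeros elsewhere above the diagonal.
In the standard basis of $\bbR^{n-1}$, the determinant in question then has rows $e_{i-1}$, $e_i$, and $e_{j+1}-e_{j-1}$ for $2\leq j\leq n-2$, and these span $\bbR^{n-1}$.
Therefore $\lambda(e_{i+1})>0$ for $A$ in a dense subset of $\cC_n$.
On this subset \eqref{eq:recursion} gives $\Delta_i(A;v)\geq0$, and continuity extends the inequality to $\cC_n$.
\end{proof}

\begin{example}
For $n=4$ and $i=2$, we have $\lambda(u)=u_3A_{3,4}$ and $\rho(u)=u_1A_{3,4}+u_4A_{1,3}$.
After division by $A_{3,4}$, identity \eqref{eq:recursion} becomes
\[\Delta_2(A;v)=v_3(A_{1,2}A_{3,4}-A_{1,3}A_{2,4})+A_{2,3}(v_1A_{3,4}+v_4A_{1,3}).\]
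\end{example}

\section{Endpoint Monotonicity and the Rainbow Bound}
\label{sec:monotone}

We next identify peaked minors with derivatives.
For a skew-symmetric matrix $A$ of even order $n$ whose inner block $A([2,n-1])$ is invertible, put
\[R(A)=\frac{\pf(A)}{\pf(A([2,n-1]))}.\]

\begin{lemma}[Derivative of the Endpoint Ratio]
\label{lem:derivative}
For such $A$, for $1<i<n$, and for a column vector $v\in\bbR^n$,
\[\frac{d}{dt}\Big|_{t=0}R\bigl(A+t(e_iv^T-ve_i^T)\bigr)=\frac{(-1)^{i-1}\Delta_i(A;v)}{\pf(A([2,n-1]))^2}.\]
\end{lemma}

\begin{proof}
Let $C=A([2,n-1])$.
There are unique vectors $y,z$ annihilated by $A_2,\ldots,A_{n-1}$ with $(y_1,y_n)=(1,0)$ and $(z_1,z_n)=(0,1)$.
The matrix $U$ with columns $y,z,e_2,\ldots,e_{n-1}$ has determinant $(-1)^{n-2}=1$, and
\[U^TAU=\begin{pmatrix}0&y^TAz\\-y^TAz&0\end{pmatrix}\oplus C.\]
Thus $R(A)=y^TAz$.
As $t$ varies, the derivatives $\dot y,\dot z$ are supported on $[2,n-1]$, so $\dot y^TAz=y^TA\dot z=0$.
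The derivative of $R$ is therefore $y_i(v^Tz)-z_i(v^Ty)$.

On the other hand, multiplying the matrix defining $\langle e_i,v\rangle_A$ on the right by $U$ makes it block triangular, so
\[\langle e_i,v\rangle_A=\bigl(y_i(v^Tz)-z_i(v^Ty)\bigr)\det(C).\]
Since $\det(C)=\pf(C)^2$, the lemma follows.
\end{proof}

For later use, we prove monotonicity for sets that may contain the endpoints.

\begin{prop}[Monotonicity for Interval Kernels]
\label{prop:monotone}
Let $n\geq2$, and let $K$ be an interval kernel on $[n]$ with $K_{1,n}>0$.
For even $S\subseteq[n]$, put
\[r_K(S)=\frac{\pf(K[1,S,n])}{\pf(K[S])},\]
where the word $(1,S,n)$ repeats $1$ or $n$ if that letter belongs to $S$.
If $S\preceq T$, then $r_K(S)\leq r_K(T)$.
\end{prop}

\begin{proof}
It suffices to treat the case $E(T)=E(S)\cup\{g\}$ with $g\notin E(S)$.
Then $T=S\sd\{g,g+1\}$, and $S_-=S\cap[1,g]$ is even.
With $S_+=S\setminus S_-$, consider the words
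\[w=(1,S_-,g,g,S_+,n),\qquad w^*=(1,S_-,g,g+1,S_+,n).\]
By \eqref{eq:twin}, deleting two adjacent equal letters from the inner part of a word divides the numerator and denominator of $R$ by the same positive number.
Hence
\[R(K[w])=r_K(S),\qquad R(K[w^*])=r_K(T).\]

The words differ only in position $i=|S_-|+3$, which is odd.
So $K[w^*]-K[w]=e_iv^T-ve_i^T$, where $v_i=0$ and
\[v_b=
\begin{cases}
K_{w_b,g}-K_{w_b,g+1}=\sum_{p\leq w_b}a_{[p,g]}, & b<i,\\[2pt]
K_{g+1,w_b}-K_{g,w_b}=\sum_{q\geq w_b}a_{[g+1,q]}, & b>i.
\end{cases}\]
This vector is peaked at $i$.
Every matrix on the segment from $K[w]$ to $K[w^*]$ lies in $\cC_{|S|+4}$ and has positive entries above the diagonal, so its inner Pfaffian is positive.
By Lemma~\ref{lem:derivative} and Theorem~\ref{thm:peaked}, $R$ is nondecreasing along the segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Apply Proposition~\ref{prop:monotone} to an interval kernel agreeing with $A$ above the diagonal.
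\end{proof}

\begin{cor}[Two-Sided Rainbow Bound]
\label{cor:rainbow}
Let $n=2m$ and $A\in\cC_n$, with $A_{1,n}>0$.
Write $\bar k=n+1-k$, and for $k<i<j<\bar k$ put
\[c_k(i,j)=\frac{A_{k,i}A_{j,\bar k}-A_{k,j}A_{i,\bar k}}{A_{i,j}}\geq0.\]
Then, with each maximum taken over $j\in\{k+1,k+3,\ldots,\bar k-2\}$,
\[\prod_{k=1}^{m-1}\Bigl(A_{k,\bar k}+\max_j c_k(j,j+1)\Bigr)\leq\frac{\pf(A)}{A_{m,m+1}}\leq\prod_{k=1}^{m-1}\Bigl(A_{k,\bar k}+c_k(k+1,\bar k-1)\Bigr).\]
\end{cor}

\begin{proof}
We have $c_k(i,j)\geq0$ because $A_{k,i}\geq A_{k,j}$ and $A_{j,\bar k}\geq A_{i,\bar k}$.
For the indicated $j$,
\[\{j,j+1\}\preceq[k+1,\bar k-1]\preceq\{k+1,\bar k-1\}.\]
Apply Theorem~\ref{thm:monotone} to $A([k,\bar k])$.
The ratio attached to a pair $\{i,j\}$ is $A_{k,\bar k}+c_k(i,j)$, and the ratio attached to the middle set is $\pf(A([k,\bar k]))/\pf(A([k+1,\bar k-1]))$.
Now multiply over $k$.
\end{proof}

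Dropping the terms $c_k$ on the left recovers \eqref{eq:rainbow}.
They are all positive when $A=A_f(x)$ and $f$ is strictly decreasing.
For $n=4$, both bounds are equalities.

\section{Log-Convex Kernels}
\label{sec:log-convex}

We prove Theorems~\ref{thm:super} and~\ref{thm:lattice} for every skew-symmetric matrix that is positive above the diagonal and satisfies the \emph{four-point condition}
\begin{equation}\label{eq:four}
A_{i,k}A_{j,l}\leq\min\{A_{i,j}A_{k,l},\ A_{i,l}A_{j,k}\}\qquad(i<j<k<l).
\end{equation}
For $A_f(x)$, the first inequality follows from monotonicity of $f$ and the second from log-convexity.
These are Kalmanson's conditions \cite{Kal75} on the array $-\log A_{i,j}$.

A \emph{rescaling} multiplies each entry in position $(i,j)$ by $d_id_j$, where $d_1,\ldots,d_n>0$.
It preserves \eqref{eq:four} and multiplies $\pf(A(S))$ by $\prod_{i\in S}d_i$.
A \emph{cut kernel} is a symmetric matrix
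\[K_{i,j}=\exp\Bigl(-\sum_J\mu_J\bigl(\chi_J(i)-\chi_J(j)\bigr)^2\Bigr),\]
where $J$ runs over the intervals of $[n]$ and $\mu_J\geq0$.
Its diagonal entries are $1$.
Part (a) below is a form of the known decomposition of Kalmanson metrics into circular splits \cite{CF98}.
We prove it with the normalization and coordinates of \cite[Section~3]{Fer26}.

\begin{lemma}[Cut Decomposition]
\label{lem:cut}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] If $A$ is positive above the diagonal and satisfies \eqref{eq:four}, then a rescaling of $A$ agrees above the diagonal with a cut kernel.
\item[(b)] Every cut kernel is a rescaling of an interval kernel with positive entries.
\item[(c)] A cyclic shift of the indices takes cut kernels to cut kernels and preserves the corresponding Pfaffians $\pf(K[S])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rescale by $d_i=t/A_{i,n}$ for $i<n$ and $d_n=1/t$.
The resulting matrix $B$ has $B_{i,n}=1$ for all $i<n$, and we choose $t>0$ so that $B_{1,n-1}=1$.
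Let $b_J$ be the interval coefficients \eqref{eq:coefficients} of the array $(\log B_{i,j})_{i<j}$.
Then $b_{[p,n]}=0$ for all $p<n$, and $b_{[1,n-1]}=0$.
Condition \eqref{eq:four} for $1<q<q+1<n$ gives $b_{[1,q]}\geq0$.
For $p-1<p<q<q+1$ it gives $b_{[p,q]}\geq0$ when $1<p<q<n$.
Thus $\log B_{i,j}=\sum_Jb_J\chi_J(i)\chi_J(j)$ with all $b_J\geq0$.
Since
\[2\chi_J(i)\chi_J(j)=\chi_J(i)+\chi_J(j)-\bigl(\chi_J(i)-\chi_J(j)\bigr)^2,\]
one more rescaling produces the cut kernel with $\mu_J=b_J/2$.

(b) Put $d_i=\exp(-\sum_J\mu_J\chi_J(i))$.
The same identity gives, for all $i,j$ including $i=j$,
\[K_{i,j}=d_id_j\prod_J\Bigl(1+(e^{2\mu_J}-1)\chi_J(i)\chi_J(j)\Bigr).\]
The product expands to an interval kernel, because an intersection of intervals is an interval or is empty.

(c) A cyclic shift takes an interval to an interval or to the complement of one, and $(\chi_J(i)-\chi_J(j))^2$ is unchanged by complementing $J$.
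Crossings depend only on the cyclic order and $K$ is symmetric, so each term of \eqref{eq:expansion} is preserved.
\end{proof}

For cut kernels, no restriction on the common elements of $S$ and $T$ is needed.

\begin{theorem}[Inequalities for Cut Kernels]
\label{thm:cut}
Let $K$ be a cut kernel on $[n]$, $n\geq3$, and write $P(S)=\pf(K[S])$.
For all even $S,T\subseteq[n]$,
\[P(S\vee T)\,P(S\wedge T)\geq P(S)\,P(T)\qquad\text{and}\qquad P(S\sd T)\geq P(S)\,P(T).\]
\end{theorem}

\begin{proof}
Arrange the indices on a circle, with a new gap $n$ between $n$ and $1$.
For a set $F\subseteq[n]$ of gaps, let $\partial F$ be the set of indices adjacent to exactly one gap in $F$, and put $Z(F)=P(\partial F)$.
By Lemma~\ref{lem:cut}(b), $Z(F)>0$.
Moreover,
\[Z(\emptyset)=1,\qquad Z(F^c)=Z(F),\qquad \partial E(S)=S,\qquad \partial(F\sd G)=\partial F\sd\partial G.\]

We claim that for every gap $h$, the ratio $Z(F\cup\{h\})/Z(F)$ is nondecreasing in $F\subseteq[n]\setminus\{h\}$.
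By Lemma~\ref{lem:cut}(c), we may assume that $h=n$.
Write $K_{i,j}=d_id_jH_{i,j}$, with $H$ an interval kernel as in Lemma~\ref{lem:cut}(b).
We have $\partial(F\cup\{n\})=\partial F\sd\{1,n\}$ and $K_{1,1}=K_{n,n}=1$.
Using \eqref{eq:twin} if $1$ or $n$ lies in $\partial F$, we obtain
\[\frac{Z(F\cup\{n\})}{Z(F)}=\frac{\pf(K[1,\partial F,n])}{\pf(K[\partial F])}=d_1d_n\,r_H(\partial F).\]
Since $E(\partial F)=F$ for $F\subseteq[n-1]$, the claim follows from Proposition~\ref{prop:monotone}.

Now take arbitrary sets of gaps $F,G$, and add the elements of $F\setminus G$ one at a time to both $F\cap G$ and $G$.
The claim gives $Z(F)/Z(F\cap G)\leq Z(F\cup G)/Z(G)$, that is,
\begin{equation}\label{eq:fkg}
Z(F\cup G)\,Z(F\cap G)\geq Z(F)\,Z(G).
\end{equation}
As is standard for symmetric submodular functions, we can combine two applications of \eqref{eq:fkg} with complementation:
\[Z(F\sd G)\geq Z(F\setminus G)\,Z(G\setminus F)=Z(F\cap G^c)\,Z(F\cup G^c)\geq Z(F)\,Z(G^c)=Z(F)\,Z(G).\]
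Taking $F=E(S)$ and $G=E(T)$ proves both inequalities.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:super} and~\ref{thm:lattice}]
Both statements are trivial for $n\leq2$.
For $n\geq3$, Lemma~\ref{lem:cut}(a) and Theorem~\ref{thm:cut} give the inequalities for a rescaling of $A$.
It remains to check that each index occurs equally often on their two sides, so that the scaling factors cancel.

This is clear in Theorem~\ref{thm:super}, where $S\sd T=S\cup T$.
In Theorem~\ref{thm:lattice}, an index lying in none or exactly one of $S,T$ lies in the same number of the sets $S\vee T,S\wedge T$.
For an index $i\in S\cap T$, the parity hypothesis says that $E(S)$ and $E(T)$ contain the same one of the two gaps adjacent to $i$.
So $i$ lies in both $S\vee T$ and $S\wedge T$.

Finally, \eqref{eq:matching} follows by splitting off the edges of $M$ one at a time.
\end{proof}

\begin{rmk}
The bound \eqref{eq:matching} alone has a shorter proof.
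By \eqref{eq:four}, uncrossing reduces it to noncrossing matchings, each of which contains a pair of neighbors.
Lemma~\ref{lem:cut} moves this pair to $\{1,n\}$, where Johnson's endpoint inequality removes it.
Theorem~\ref{thm:peaked} is what allows us to treat general $S$ and $T$.
\end{rmk}

\section{Bordered Pfaffians}
\label{sec:bordered}

The Albouy--Moeckel conjecture also involves bordered Pfaffians.
Let $L=(1,\ldots,1)^T$.
For odd $n$, Johnson bounds the singly bordered Pfaffian below by $f(x_n-x_1)^{(n-1)/2}$ \cite[Corollary~5.1]{Joh26}.
For log-convex kernels, any matching can be used instead.

\begin{cor}[Single Border]
Let $n$ be odd, and let $A=A_f(x)$ with $f$ positive, nonincreasing, and log-convex.
For every $i\in[n]$ and every perfect matching $M$ of $[n]\setminus\{i\}$,
\[\pf\begin{pmatrix}0&L^T\\-L&A\end{pmatrix}\geq\pf\bigl(A([n]\setminus\{i\})\bigr)\geq\wt(M).\]
\end{cor}

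\begin{proof}
Index the border by $0$.
For quadruples $0<j<k<l$, condition \eqref{eq:four} says that $A_{j,l}\leq\min\{A_{k,l},A_{j,k}\}$, which holds by monotonicity.
So the bordered matrix satisfies \eqref{eq:four}, and supermultiplicativity applies with $S=\{0,i\}$ and $T=[n]\setminus\{i\}$.
\end{proof}

For the doubly bordered Pfaffian, convexity is enough to estimate its ratio to the ordinary Pfaffian from both sides.

\begin{cor}[Double Border]
\label{cor:double}
Let $n=2m$ and $A\in\cC_n$ with $A_{1,n}>0$, and let $x_1<\ldots<x_n$. Then
\[\sum_{k=1}^m\frac{x_{2k}-x_{2k-1}}{A_{2k-1,2k}}\leq\frac{1}{\pf(A)}\pf\begin{pmatrix}0&0&x^T\\0&0&L^T\\-x&-L&A\end{pmatrix}\leq\frac{x_n-x_1}{A_{1,n}}.\]
\end{cor}

\begin{proof}
By the Schur complement formula, the middle quantity is $x^TA^{-1}L$.
Following \cite[Corollary~5.2]{Joh26}, we decompose $x$ into steps.
For $g\in[n-1]$ and even $S$, let $u_S$ and $v_S$ be the restrictions to $S$ of $\chi_{[1,g]}$ and $\chi_{[g+1,n]}$, and put
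\[\beta_g(S)=v_S^TA(S)^{-1}u_S,\qquad\beta_g(\emptyset)=0.\]
Since $A^{-1}$ is skew-symmetric,
\[x^TA^{-1}L=\sum_{g=1}^{n-1}(x_{g+1}-x_g)\,\beta_g([n]).\]

Adjoin indices $0$ and $n+1$.
Keep the interval coefficients of $A$, give $[0,g]$ and $[g+1,n+1]$ the coefficient $t>0$, and give $[0,n+1]$ the coefficient $t^3$.
For the resulting matrix $B$, another Schur complement gives
\[\frac{\pf(B(S\cup\{0,n+1\}))}{\pf(B(S))}=t^2\beta_g(S)+O(t^3).\]
By Theorem~\ref{thm:monotone}, $\beta_g$ is therefore nondecreasing for $\preceq$.
Also, $\beta_g(\{i,j\})=1/A_{i,j}$ when $i\leq g<j$.
From $\emptyset\preceq[n]\preceq\{1,n\}$ we get $0\leq\beta_g([n])\leq1/A_{1,n}$.
For odd $g$ we have $\{g,g+1\}\preceq[n]$, so $\beta_g([n])\geq1/A_{g,g+1}$.
Summing over $g$ proves both bounds.
\end{proof}

When $A=A_f(x)$ and $f$ is log-convex, Corollary~\ref{cor:double} and \eqref{eq:matching} bound the doubly bordered Pfaffian below by
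\[\sum_{k=1}^m(x_{2k}-x_{2k-1})\prod_{l\neq k}f(x_{2l}-x_{2l-1}).\]
The bound in \cite[Corollary~5.2]{Joh26} has $f(x_n-x_1)$ in place of each factor $f(x_{2l}-x_{2l-1})$.

\section{Optimality and Examples}
\label{sec:optimality}

We show that neither the hypotheses nor the constant in Theorem~\ref{thm:super} can be improved.

\begin{prop}[Necessity of Log-Convexity]
\label{prop:necessity}
Let $f:(0,\infty)\to(0,\infty)$ be any function for which \eqref{eq:matching} holds for $n=4$, for all configurations and all matchings.
Then $f$ is nonincreasing and log-convex.
\end{prop}

\begin{proof}
For four points with consecutive distances $s,r,s$, the Pfaffian is
\[f(s)^2-f(r+s)^2+f(r)f(r+2s).\]
Comparison with the last term gives $f(s)\geq f(r+s)$.
Comparison with the first gives $f(r)f(r+2s)\geq f(r+s)^2$.
So $\log f$ is monotone and midpoint convex, hence convex.
\end{proof}

The constant is already sharp for the Newtonian kernel.

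\begin{prop}[Sharpness for Power Laws]
Let $f(r)=r^{-\alpha}$ with $\alpha>0$.
For every noncrossing perfect matching $M$,
\[\inf_x\frac{\pf(A_f(x))}{\wt(M)}=1.\]
\end{prop}

\begin{proof}
The infimum is at least $1$ by \eqref{eq:matching}, and it equals $1$ for $n=2$.
For larger $n$, choose an edge $\{i,i+1\}\in M$.
Fix a configuration of the other $n-2$ points, insert $x_i$ at the appropriate place, and put $x_{i+1}=x_i+\varepsilon$.
As $\varepsilon\to0$, the only unbounded entry above the diagonal is $f(\varepsilon)$.
The ratio thus tends to the ratio for $M\setminus\{\{i,i+1\}\}$, and induction applies.
\end{proof}

Theorem~\ref{thm:lattice} is sharp as well.
For $f(r)=e^{-r}$, rescaling and \eqref{eq:twin} give $\pf(A(S))=\prod_{g\in E(S)}e^{-(x_{g+1}-x_g)}$, so the lattice inequality is always an equality.

Together, Theorem~\ref{thm:super} and Lemma~\ref{lem:basic} determine the Pfaffian up to a factor depending only on $n=2m$.
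For every positive, nonincreasing, log-convex $f$,
\begin{equation}\label{eq:sandwich}
\max_M\wt(M)\leq\pf(A_f(x))\leq\frac{1}{m+1}\binom{2m}{m}\max_M\wt(M).
\end{equation}

\begin{example}
\label{ex:exponential}
An exponential factor is needed on the right of \eqref{eq:sandwich}.
Take $f(r)=\max\{1,3^{2-r}\}$ and $x_i=i$.
Then $A_{i,i+1}=3$ and all other entries above the diagonal are $1$.
Write $3=1+2$ in \eqref{eq:expansion}.
An edge joining neighbors crosses nothing, and the all-ones Pfaffian is $1$.
So the Pfaffian is the sum $u_n$ of $2^{|M|}$ over all matchings $M$, not necessarily perfect, of the path on $n$ vertices.
From $u_n=u_{n-1}+2u_{n-2}$ and $u_0=u_1=1$, we get $u_{2m}=(2\cdot4^m+1)/3$.
The largest matching product is $3^m$.
\end{example}

\begin{example}
\label{ex:ising}
Take $f(r)=\max\{1,2^{3-r}\}$ and $x_i=i$ for $1\leq i\leq6$.
The minor of $A_f(x)$ on rows $3,2,1$ and columns $4,5,6$ is
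\[\det\begin{pmatrix}4&2&1\\2&1&1\\1&1&1\end{pmatrix}=-1.\]
For boundary correlations of a planar ferromagnetic Ising model, this minor is nonnegative \cite[Corollary~2.2]{Lis17}.
Hence no rescaling of $A_f(x)$ arises from such a model, although Theorems~\ref{thm:super} and~\ref{thm:lattice} apply to it.
\end{example}

\section{Further Directions}

Two questions are left open.
We have not determined the best constant on the right of \eqref{eq:sandwich}; by Example~\ref{ex:exponential}, it lies between $\frac23(4/3)^m$ and $4^m$.
Also, Johnson's endpoint inequality holds coefficientwise in the interval variables.
The division in \eqref{eq:recursion} prevents our proof from giving such a statement, and we do not know whether $\Delta_i(A;v)$ has nonnegative coefficients in the $a_J$ for every $v$ peaked at $i$.

\end{document}
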